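\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\upshape(\roman*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{step}{Step}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Aut}{Aut}

\title[Compact primitive groups and distance-regular graphs]{Compact primitive permutation groups and compact distance-regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Compact graphs and compact permutation groups are those for which the analogue of Birkhoff's theorem on doubly stochastic matrices holds. Their characterization is a long-standing problem. We solve it for primitive permutation groups, for graphs with a primitive automorphism group, and for distance-regular graphs.
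\end{abstract}

\maketitle

\section{Introduction}

All graphs in this paper are finite, simple and undirected, and all matrices are real. A square matrix is \emph{doubly stochastic} if its entries are nonnegative and each row and column sums to $1$. For a permutation $g$ of a finite set $\Omega$, let $P_g$ be the matrix whose $(s,t)$-entry is $1$ if $gs=t$, and $0$ otherwise.

A graph $\Sigma$ with adjacency matrix $A$ is \emph{compact} if every doubly stochastic matrix commuting with $A$ is a convex combination of the matrices $P_g$ with $g\in\Aut(\Sigma)$. For a permutation group $G$, let $\cA(G)$ be the linear span of $\{P_g\mid g\in G\}$. We call $G$ \emph{compact} if every doubly stochastic matrix in $\cA(G)$ is a convex combination of the matrices $P_g$ with $g\in G$. The automorphism group of a compact graph is compact, and Birkhoff's theorem says that complete graphs and symmetric groups are compact. A \emph{crown graph} is $K_{m,m}$ with a perfect matching removed, where $m\geq3$.

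Compact graphs are due to Tinhofer \cite{T86,T91}, who showed that isomorphism with such a graph can be tested by linear programming. The problem of characterizing them appears in Godsil's list \cite{G95}. It is recorded as open by Arvind, K\"obler, Rattan and Verbitsky \cite{AKRV}, who proved that every graph identified by colour refinement is compact. Colour refinement identifies almost no regular graphs, and for these much less is known. Cycles are compact, and so are disjoint unions of copies of a connected compact graph \cite{T86,T91}. Godsil \cite{G97} proved that a compact regular graph has a generously transitive automorphism group, and regular graphs of prime order were treated in \cite{ST88,G97}. The Petersen graph \cite{EKP} and the Johnson graphs $J(n,2)$ with $n\geq7$ \cite{G97,CG97} are not compact. Compact groups are studied in \cite{B88,EKP}, and further results can be found in \cite{WL05,BHNP,BCGS}. To our knowledge, no classification was available for primitive groups or for strongly regular graphs. We classify the compact primitive groups and the compact distance-regular graphs.

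\begin{thm}\label{main1}
A primitive permutation group is compact if and only if it is a symmetric group in its natural action, a cyclic group of prime degree, or a dihedral group of order $2p$ and odd prime degree $p$.
\end{thm}

\begin{thm}\label{main2}
A distance-regular graph is compact if and only if it is a complete graph, a cycle, a regular complete multipartite graph, or a crown graph.
\end{thm}

\begin{cor}\label{main3}
Let $\Sigma$ be a regular graph.
\begin{enumerate}
\item Suppose that $\Aut(\Sigma)$ is primitive and $\Sigma$ is neither complete nor edgeless. Then $\Sigma$ is compact if and only if its order is a prime $p$ and it has exactly $(p+1)/2$ distinct eigenvalues.
\item If $\Sigma$ is compact, then every primitive group induced by $\Aut(\Sigma)$ on a system of blocks is symmetric, or dihedral of prime degree.
\end{enumerate}
\end{cor}

\begin{remark}
By Theorem \ref{main2}, the pentagon is the only compact primitive strongly regular graph. Our proofs do not use the classification of finite simple groups. The characterization of arbitrary compact graphs, including the remaining imprimitive regular ones, is left open.
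\end{remark}

The idea of looking at a commutation relation locally was suggested by the work of Zeng, Yang and Wang \cite{ZYW} on commutative weakly distance-regular digraphs over Johnson graphs. They use commutativity to exchange the types of two consecutive arcs, examine the exchange on the common neighbours of two vertices, and finish by counting the types in the cliques through a vertex. Our argument has a similar exchange, which can be expressed by a different commutation relation: each $P_g$ with $g\in G$ commutes with the matrix of each orbital of $G$. The exchange can again be made one type at a time. When $G$ is compact, this forces a suborbit to lie inside a set assembled from two overlapping neighbourhoods, and counting shows that there is rarely room for it.

Section 2 collects what we need on permutation groups and distance-regular graphs. In Section 3, we restate compactness in terms of cosets of point stabilizers and prove the exchange lemma. In Section 4, we apply it to an orbital of minimum valency, and in Section 5 to bipartite and antipodal graphs. Theorems \ref{main1} and \ref{main2} and Corollary \ref{main3} are deduced in Section 6.

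\section{Preliminaries}

\subsection{Permutation groups}

Let $G$ be a transitive permutation group on $\Omega$. An \emph{orbital} is an orbit of $G$ on $\Omega\times\Omega$, and it is \emph{nontrivial} if it is not the diagonal. We write $r(x,y)$ for the orbital containing $(x,y)$. For an orbital $R$, put $R(x)=\{y\mid(x,y)\in R\}$ and $R^{\top}=\{(y,x)\mid (x,y)\in R\}$. The \emph{valency} of $R$ is $k_R=|R(x)|=|R^{\top}(x)|$, and $R$ is \emph{symmetric} if $R=R^{\top}$. The orbit of $x$ under the stabilizer $G_z$ is
\[
G_zx=\{a\in\Omega\mid r(z,a)=r(z,x)\}.
\]

\begin{lemma}\label{count}
Let $R$ be an orbital, $H$ and $K$ orbits of $G_z$, and $y\in K$.
\begin{enumerate}
\item The ratio $\alpha=|K\cap R(w)|/|K|$ is the same for all $w\in H$, and $y\in R(w)$ for exactly $\alpha|H|$ points $w\in H$.
\item $|K\cap R(y)|=|K\cap R^{\top}(y)|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Count the elements of $R\cap(H\times K)$ and of $R\cap(K\times K)$ in two ways.
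\end{proof}

\begin{lemma}\label{cover}
Let $R$ be an orbital of valency $k$, and $K$ an orbit of $G_z$ with $K\subseteq R(u)\cup R(v)$. Suppose that $G_zu$ and $G_zv$ are distinct and both have size at least $k$. Then $K\cap R(u)\cap R(v)=\emptyset$, and every $w$ with $K\cap R(w)\neq\emptyset$ lies in $G_zu\cup G_zv$.
\end{lemma}
\begin{proof}
A point $y\in K$ lies in $R(w)$ for exactly $k$ points $w$. By Lemma \ref{count} (i), the number of these in $G_zu\cup G_zv$ is at least
\[
k\,\frac{|K\cap R(u)|+|K\cap R(v)|}{|K|}=k+k\,\frac{|K\cap R(u)\cap R(v)|}{|K|}.
\]
Both assertions follow.
\end{proof}

The next lemma is due to Godsil \cite{G97}. As usual, $J$ is the all-ones matrix.

\begin{lemma}\label{godsil}
Let $\Sigma$ be a connected regular compact graph with adjacency matrix $A$, and $G=\Aut(\Sigma)$. Then $G$ is transitive, $\cA(G)$ is the set of matrices commuting with $A$, and the matrices of the orbitals span $\mathbb{R}[A]$.
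\end{lemma}
\begin{proof}
Since $J\in\mathbb{R}[A]$, a matrix $X$ commuting with $A$ has constant row and column sums. So $J+\varepsilon X$ is a multiple of a doubly stochastic matrix for small $\varepsilon$, and compactness gives $J,X\in\cA(G)$. In particular, $G$ is transitive. The orbital matrices span the centralizer of $\cA(G)$. This is the double centralizer of $A$, which is $\mathbb{R}[A]$.
\end{proof}

\subsection{Distance-regular graphs}

Let $\Sigma$ be a connected graph with distance function $\partial$ and diameter $D$, and put $\Sigma_i(x)=\{y\mid\partial(x,y)=i\}$. The graph is \emph{distance-regular} if, for $y\in\Sigma_i(x)$, the numbers $c_i,a_i,b_i$ of neighbours of $y$ in $\Sigma_{i-1}(x),\Sigma_i(x),\Sigma_{i+1}(x)$ depend only on $i$. We then write $k=b_0$ and $k_i=|\Sigma_i(x)|$. The graph is \emph{antipodal} if being at distance $0$ or $D$ is an equivalence relation. A group of automorphisms is \emph{distance-transitive} if its orbitals are the distance relations.

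\begin{lemma}\label{drg}
{\rm(\cite[Propositions 4.1.6, 5.1.1 and Theorem 4.2.1]{BCN})} Let $\Sigma$ be distance-regular.
\begin{enumerate}
\item $b_0\geq b_1\geq\cdots\geq b_{D-1}$, and $c_i\leq b_j$ if $i+j\leq D$.
\item $k_i\leq k_j$ if $i\leq j$ and $i+j\leq D$.
\item If $k\geq3$ and $\Sigma$ has an imprimitive distance-transitive group, then $\Sigma$ is bipartite or antipodal.
\end{enumerate}
\end{lemma}

\section{General results}

Throughout this section, $G$ is a transitive compact group on $\Omega$. For $s,t\in\Omega$, put
\[
[s,t]=\{g\in G\mid gs=t\}.
\]
Following \cite{DMP}, we call these cosets \emph{stars}. Each has $|G|/|\Omega|$ elements, and
\begin{equation}\tag{3.1}\label{disjoint}
[s,t]\cap[s',t']=\emptyset\quad\text{if and only if}\quad r(s,s')\neq r(t,t').
\end{equation}
We write $\one_{[s,t]}$ for the indicator function of $[s,t]$ on $G$.

\begin{lemma}\label{farkas}
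If a linear combination $f$ of the functions $\one_{[s,t]}$ is nonnegative on $G$, then $f$ is a combination of these functions with nonnegative coefficients.
\end{lemma}
\begin{proof}
There is a linear functional $\varphi$ on $\cA(G)$ with $f(g)=\varphi(P_g)$. A nonnegative matrix $X\in\cA(G)$ is a nonnegative multiple of a doubly stochastic matrix, so $\varphi(X)\geq0$ by compactness. By Farkas' lemma, $\varphi$ is a nonnegative combination of the functionals $X\mapsto X_{st}$.
\end{proof}

\begin{lemma}\label{witness}
Let $[s_1,t_1],\ldots,[s_l,t_l]$ be pairwise disjoint stars with $s_i\neq t_i$ for all $i$. Then there is a point $z$ such that $r(z,s_i)\neq r(z,t_i)$ for all $i$.
\end{lemma}
\begin{proof}
The constant function $1$ equals $\sum_t\one_{[s,t]}$ for any $s$. So Lemma \ref{farkas} applies to $f=1-\sum_i\one_{[s_i,t_i]}$. Since $f$ takes the value $1$ at the identity, some star containing the identity has a positive coefficient. This star has the form $[z,z]$, and $f$ is positive on it. Hence it is disjoint from every $[s_i,t_i]$, and \eqref{disjoint} applies.
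\end{proof}

Let $A_E$ be the matrix of an orbital $E$. The $(x,x)$-entry of $P_gA_E=A_EP_g$ reads
\[
\sum_{r(a,x)=E}\one_{[x,a]}=\sum_{r(x,b)=E}\one_{[b,x]}.
\]
Thus, in the partition of $G$ into the stars $[x,a]$, those of any one type may be exchanged for stars $[b,x]$. This suggests the family used in the following exchange lemma.

\begin{lemma}\label{exchange}
Let $R$ be an orbital, $x\in R(u)\cap R(v)$ with $u\neq v$, and $\cI$ a set of nontrivial orbitals. Then there is a point $z\neq x$ with $r(z,u)\neq r(z,v)$ such that every $a\in G_zx\setminus\{x\}$ satisfies:
\begin{enumerate}
\item if $r(a,x)\notin\cI$, then $a\in R(v)$;
\item if $r(x,a)\in\cI$, then $a\in R(u)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the star $[u,v]$, the stars $[x,a]$ with $r(a,x)\notin\cI$ and $a\notin R(v)$, and the stars $[b,x]$ with $r(x,b)\in\cI$ and $b\notin R(u)$. Here $a,b\neq x$. Two stars of the same kind are clearly disjoint. Stars of different kinds are disjoint by \eqref{disjoint}, since
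\[
r(x,b)\neq r(a,x),\qquad r(u,x)=R\neq r(v,a),\qquad r(u,b)\neq R=r(v,x).
\]
Let $z$ be given by Lemma \ref{witness}. Then $r(z,u)\neq r(z,v)$, which forces $z\neq x$. Moreover, $G_zx$ contains none of the points $a$ and $b$ above.
\end{proof}

\begin{cor}\label{hybrid}
Let $R$ be an orbital and $x\in R(v)$. Let $E_1,E_2$ be distinct nontrivial symmetric orbitals such that $R(v)\cap E_i(x)$ is a nonempty proper subset of $E_i(x)$ for $i=1,2$. Then there are points $u,z$ and a set $T$ with $x\in R(u)$, $r(z,u)\neq r(z,v)$ and
\[
G_zx\subseteq T\subseteq R(u)\cup R(v),\qquad |T|=k_R,\qquad T\notin\{R(u),R(v)\}.
\]
\end{cor}
\begin{proof}
The stabilizers in $G_x$ of the two sets $R(v)\cap E_i(x)$ are proper subgroups, so some $g\in G_x$ lies in neither. Put $u=gv$ and
\[
T=\bigl(R(v)\setminus E_1(x)\bigr)\cup\bigl(R(u)\cap E_1(x)\bigr).
\]
Then $|T|=k_R$. Also $T$ differs from $R(v)$ on $E_1(x)$, and from $R(u)$ on $E_2(x)$. Apply Lemma \ref{exchange} with $\cI=\{E_1\}$.
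\end{proof}

\section{Orbitals of minimum valency}

In this section, $G$ is a transitive compact group on $\Omega$, and $k$ is the minimum valency of a nontrivial orbital. We assume $k\geq3$. Thus every orbit of $G_z$ other than $\{z\}$ has at least $k$ points. Our aim is the following result.

\begin{prop}\label{cliques}
There is a nontrivial symmetric orbital $E$ such that the graph $(\Omega,E)$ is a disjoint union of complete graphs.
\end{prop}

\subsection{Auxiliary lemmas}

\begin{lemma}\label{onetype}
Let $R$ be an orbital of valency $k$. Then there is a symmetric orbital containing all pairs of distinct points of $R(v)$, for all $v\in\Omega$.
\end{lemma}
\begin{proof}
Fix $(v,x)\in R$, and say that a nontrivial orbital $E$ \emph{occurs} if $R(v)\cap E(x)\neq\emptyset$. Such an intersection has at most $k-1$ points, so it is a proper subset of $E(x)$. As $G$ is transitive on $R$, it suffices to prove that every occurring orbital is symmetric and that only one occurs.

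Suppose that $E$ occurs and $E\neq E^{\top}$. Choose $u\in G_xv$ such that the sets $R(u)\cap E(x)$ and $R(v)\cap E(x)$ are different; they have the same size. Apply Lemma \ref{exchange} with $\cI=\{E\}$, and put $K=G_zx$. Then
\[
K\cap E(x)\subseteq R(u)\cap R(v),\qquad K\setminus\bigl(E(x)\cup E^{\top}(x)\bigr)\subseteq R(v).
\]
Lemma \ref{count} (ii), applied to $K$ and to $R(v)$, gives
\[
|K\cap E^{\top}(x)|=|K\cap E(x)|<|R(v)\cap E(x)|=|R(v)\cap E^{\top}(x)|.
\]
Hence $|K|<k$, which is impossible because $z\neq x$.

Suppose next that two orbitals occur, and take $u,z,T$ from Corollary \ref{hybrid}. Since $r(z,u)\neq r(z,v)$, we have $z\neq x$, so $G_zx=T$. As $G_ux=R(u)$ and $G_vx=R(v)$, it follows that $z\notin\{u,v\}$. So $G_zu$ and $G_zv$ are distinct orbits of size at least $k$. Lemma \ref{cover} now contradicts $x\in T\cap R(u)\cap R(v)$.
\end{proof}

For the rest of the section, fix an orbital $R$ of valency $k$. Let $E$ and $F$ be the orbitals given by Lemma \ref{onetype} for $R$ and $R^{\top}$, respectively. Adjacency always refers to the graph $(\Omega,E)$, and a \emph{non-neighbour} of $y$ is a point other than $y$ that is not adjacent to $y$. Two distinct points are adjacent exactly when some $R(w)$ contains both. For $w\neq w'$, the sets $R(w)$ and $R(w')$ meet exactly when $(w,w')\in F$.

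\begin{lemma}\label{lambda}
There is an integer $\lambda\geq1$ such that any two adjacent points lie in $R(w)$ for exactly $\lambda$ points $w$, and $|R(w)\cap R(w')|=\lambda$ for all $(w,w')\in F$.
\end{lemma}
\begin{proof}
We have $A_R^{\top}A_R=kI+\lambda A_E$ and $A_RA_R^{\top}=kI+\lambda'A_F$ for some $\lambda,\lambda'\geq1$. Comparing row sums gives $\lambda k_E=\lambda'k_F$. Comparing the traces of the squares gives $\lambda^2k_E=\lambda'^2k_F$. Hence $\lambda=\lambda'$.
\end{proof}

\begin{lemma}\label{cocktail}
There is no orbital $Q$ with $k\leq k_Q<2k$ such that each point of $Q(w)$ has exactly one non-neighbour in $Q(w)$.
\end{lemma}
\begin{proof}
Suppose that $Q$ is such an orbital. Since $G$ is transitive on $Q$, the pairs of non-neighbours lying in a common set $Q(w)$ form one symmetric orbital $O$. Each pair in $O$ lies in $Q(w)$ for exactly $k_Q/k_O$ points $w$. As $k_O\geq k>k_Q/2$,
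\begin{equation}\tag{4.1}\label{unique}
\text{each pair in $O$ lies in $Q(w)$ for exactly one $w$.}
\end{equation}
Choose $u\neq v$ and $x\in Q(u)\cap Q(v)$. Let $x_u$ and $x_v$ be the non-neighbours of $x$ in $Q(u)$ and $Q(v)$. By \eqref{unique}, $x_u\neq x_v$, and so $x_u\notin Q(v)$. Lemma \ref{exchange}, applied to $Q$ with $\cI=\{O\}$, yields $z\neq x$ such that
\[
K:=G_zx\subseteq\bigl(Q(v)\setminus\{x_v\}\bigr)\cup\{x_u\}.
\]

If $x_u\notin K$, then $x$ has no non-neighbour in $K$. Since $G_z$ is transitive on $K$, the set $K$ is a clique contained in $Q(v)$. Then $|K|\leq k_Q/2<k$, a contradiction.

Hence $x_u\in K$, and every point of $K$ has exactly one non-neighbour in $K$. As $|K|\geq3$, there is a pair of non-neighbours $\{y,y'\}$ in $K\setminus\{x,x_u\}$. Choose $g\in G_z$ with $gx=x_u$. It preserves $\{x,x_u\}$, so both $\{y,y'\}$ and $\{gy,gy'\}$ lie in $K\setminus\{x,x_u\}\subseteq Q(v)$. Thus $(gy,gy')$ is a pair in $O$ lying in both $Q(v)$ and $Q(gv)$. By \eqref{unique}, $gv=v$. This gives $x_u=gx\in Q(v)$, a contradiction.
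\end{proof}

\subsection{Proof of Proposition \ref{cliques}}

Suppose that $(\Omega,E)$ is not a disjoint union of complete graphs. Then two non-neighbours $x_1,x_2$ have a common neighbour $q$. Choose $v_i$ with $x_i,q\in R(v_i)$ for $i=1,2$, and put $Y=R(v_1)\cup R(v_2)$. Each $x_i$ lies in only one of $R(v_1)$ and $R(v_2)$. Also $(v_1,v_2)\in F$, so $|Y|=2k-\lambda$ by Lemma \ref{lambda}.

Fix $(u,x)\in R$ and define
\[
f=\sum_{y\in Y}\one_{[x,y]}-\one_{[u,v_1]}-\one_{[u,v_2]}.
\]
If $gu=v_i$, then $gx\in R(v_i)$. So $f$ is the indicator function of the set of $g\in G$ with $gx\in Y$ and $gu\notin\{v_1,v_2\}$. By Lemma \ref{farkas},
\begin{equation}\tag{4.2}\label{decomp}
f=\sum_j\gamma_j\one_{C_j},\qquad\gamma_j>0,\quad C_j=[s_j,z_j].
\end{equation}
Put $K_j=\{gx\mid g\in C_j\}$ and $L_j=\{gu\mid g\in C_j\}$. These are orbits of $G_{z_j}$. Since $f=1$ on $C_j$, we have $K_j\subseteq Y$ and $v_1,v_2\notin L_j$. Moreover, $R(w)$ meets $K_j$ for every $w\in L_j$.

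\begin{step}\label{s1}
For every $j$, we have $|K_j|\geq k$, and $v_1,v_2$ lie in the same orbit of $G_{z_j}$.
\end{step}

We drop the index $j$. If $K=\{z\}$, then $L=R^{\top}(z)$, which contains $v_1$ or $v_2$ because $z\in Y$. Hence $K\neq\{z\}$ and $|K|\geq k$.

Suppose $z=v_1$. Since $|Y\setminus R(v_1)|<k$, the orbit $K$ meets $R(v_1)$, and so $K=R(v_1)$. A point $w\in L$ then satisfies $w\neq v_1$ and $R(w)\cap R(v_1)\neq\emptyset$. Thus $L=F(v_1)$, which contains $v_2$, a contradiction. So $z\neq v_1$, and likewise $z\neq v_2$. If $G_zv_1\neq G_zv_2$, then Lemma \ref{cover} shows that $L$ is one of these two orbits, again a contradiction.

\begin{step}\label{s2}
Some $K_j$ contains both $x_1$ and $x_2$.
\end{step}

Summing \eqref{decomp} over $G$ gives $\sum_j\gamma_j=|Y|-2=2k-\lambda-2$.

Now average \eqref{decomp} over the star $[x,x_i]$. On this star, $gu$ is uniformly distributed over the $k$ points of $R^{\top}(x_i)$, exactly one of which is in $\{v_1,v_2\}$. So $f$ has average $(k-1)/k$. The average of $\one_{C_j}$ is $|C_j\cap[x,x_i]|/|C_j|$, which is $1/|K_j|$ if $x_i\in K_j$, and $0$ otherwise. By Step \ref{s1},
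\[
\sum_{j:\,x_i\in K_j}\gamma_j\geq k\sum_{j:\,x_i\in K_j}\frac{\gamma_j}{|K_j|}=k-1\qquad(i=1,2).
\]
Since $2(k-1)>2k-\lambda-2$, the two index sets meet.

\begin{step}
The orbit found in Step \ref{s2} violates Lemma \ref{cocktail}.
\end{step}

Let $K=K_j$ contain $x_1$ and $x_2$. Put $z=z_j$ and $H=G_zv_1=G_zv_2$, so that $|H|\geq k$. Let $\alpha$ be as in Lemma \ref{count} (i). Since $K\subseteq Y$, we have $\alpha\geq1/2$. Since no $R(w)$ contains both $x_1$ and $x_2$, we have $2\alpha|H|\leq|H|$. Hence $\alpha=1/2$, and the sets $K\cap R(v_1)$ and $K\cap R(v_2)$ partition $K$. It follows that
\[
|K|/2\leq|R(v_1)\setminus R(v_2)|=k-\lambda.
\]
As $|K\cap R(v_1)|\geq k/2>1$, the orbit $K$ contains two adjacent points. It also contains two non-neighbours, so $|K|\neq k$ by Lemma \ref{onetype}. Therefore $k<|K|<2k$ and $\lambda<k/2$.

Each point $y\in K$ lies in $R(w)$ for exactly half of the points $w\in H$. A non-neighbour of $y$ in $K$ must lie in $R(w)$ for all the other $w\in H$. Two such non-neighbours would therefore lie together in $R(w)$ for $|H|/2>\lambda$ points $w$, contrary to Lemma \ref{lambda}. Since $x_1$ has the non-neighbour $x_2$, every point of $K$ has exactly one non-neighbour in $K$. This contradicts Lemma \ref{cocktail} for $Q=r(z,x_1)$, and Proposition \ref{cliques} follows. \qed

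\section{Bipartite and antipodal graphs}

In this section, $\Sigma$ is a bipartite or antipodal distance-regular graph of valency $k\geq3$ and diameter $D\geq3$, and $G$ is a compact distance-transitive group of automorphisms of $\Sigma$. We shall prove the following.

\begin{prop}\label{crown}
$\Sigma$ is a crown graph.
\end{prop}

In both cases $a_D=0$. Consequently,
\begin{equation}\tag{5.1}\label{range}
1\leq\partial(z,x)\leq D-1\quad\text{if $x$ has neighbours at different distances from $z$.}
\end{equation}
By Lemma \ref{drg} (ii), $k_i\geq k$ for $1\leq i\leq D-1$.

\begin{lemma}\label{a1}
$a_1=0$.
\end{lemma}
\begin{proof}
Suppose $a_1>0$, and let $v$ be adjacent to $x$. The sets $\Sigma_1(v)\cap\Sigma_1(x)$ and $\Sigma_1(v)\cap\Sigma_2(x)$ are nonempty and have fewer than $k$ elements. So Corollary \ref{hybrid} applies with $R=E_1$ the adjacency relation and $E_2$ the distance-two relation. Take $u,z,T$ from that corollary, and put $j=\partial(z,x)$. By \eqref{range}, $k_j\geq k$, and so $\Sigma_j(z)=T$.

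If $\partial(z,u)\in\{0,D\}$, then $\Sigma_1(u)\subseteq\Sigma_j(z)$, whence $T=\Sigma_1(u)$, a contradiction. The same holds for $v$. Hence $G_zu$ and $G_zv$ are distinct orbits of size at least $k$. Lemma \ref{cover} contradicts $x\in T\cap\Sigma_1(u)\cap\Sigma_1(v)$.
\end{proof}

\begin{lemma}\label{half}
Let $u,v_1,v_2$ be distinct neighbours of $x$. Then there is a vertex $z$ such that, with $j=\partial(z,x)$ and $h=\partial(z,v_1)$, the following hold:
\begin{enumerate}
\item $\Sigma_j(z)\subseteq\Sigma_1(v_1)\cup\Sigma_1(v_2)$, $1\leq j\leq D-1$ and $a_j=0$;
\item $h=j\pm1$, $h\geq1$ and $\partial(z,v_2)=h\neq\partial(z,u)$;
\item each vertex of $\Sigma_h(z)$ is adjacent to more than half of $\Sigma_j(z)$, and each vertex of $\Sigma_j(z)$ is adjacent to more than half of $\Sigma_h(z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{disjoint}, the stars $[u,v_1]$, $[u,v_2]$ and $[x,a]$ with $a\notin\Sigma_1(v_1)\cup\Sigma_1(v_2)$ are pairwise disjoint. Lemma \ref{witness} gives a vertex $z$ such that $\partial(z,u)$ differs from $\partial(z,v_1)$ and $\partial(z,v_2)$, and $\Sigma_j(z)\subseteq\Sigma_1(v_1)\cup\Sigma_1(v_2)$. By Lemma \ref{a1}, no neighbour of $x$ lies in this union, so $a_j=0$. With \eqref{range}, this proves (i).

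The neighbours of $x$ now lie at distance $j\pm1$ from $z$, and $v_1\neq v_2$. This proves (ii). Finally, $\Sigma_1(v_1)$ and $\Sigma_1(v_2)$ cover $\Sigma_j(z)$ and both contain $x$. So (iii) follows from Lemma \ref{count} (i).
\end{proof}

\begin{proof}[Proof of Proposition \ref{crown}]
We keep the notation of Lemma \ref{half}, and put $K=\Sigma_j(z)$.

\textbf{Case 1.} $D\geq4$.

By Lemma \ref{drg}, $2c_2\leq c_2+b_2\leq k$, and
\begin{equation}\tag{5.2}\label{middle}
k_i\geq k_2=k(k-1)/c_2\geq2(k-1)\qquad(2\leq i\leq D-2).
\end{equation}
Since $u\notin\Sigma_h(z)$, Lemma \ref{half} (iii) gives $k_h<2(k-1)$. Hence $h\in\{1,D-1,D\}$. If $h=1$, then $j=2$ and $c_2>k/2$, which is false. If $h=D-1$, then $j=D-2$, and \eqref{middle} gives $c_{D-1}>k_{D-2}/2\geq k-1$. This is also false.

So $h=D$ and $j=D-1$. As $a_D=0$, we have $K=\Sigma_1(v_1)\cup\Sigma_1(v_2)$ and $|K|=2k-c_2$. By Lemma \ref{half} (iii), $b_{D-1}\geq(k_D+1)/2$, and any two vertices of $\Sigma_D(z)$ have a common neighbour. They are then at distance $2$. Counting the paths of length $2$ from $v_1$ to the other vertices of $\Sigma_D(z)$, we get
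\[
k(b_{D-1}-1)=(k_D-1)c_2.
\]
Since $k_D\geq2$ and $c_2\leq k/2$, this forces $c_2=k/2$ and $b_{D-1}=(k_D+1)/2$. Now $kk_D=|K|b_{D-1}$ and $|K|=3k/2$ give $k_D=3$ and $b_{D-1}=2$.

Every vertex of $K\setminus\{x\}$ is at distance $2$ from $x$. Counting the paths of length $2$ from $x$ to these vertices, we get
\[
2(k-1)+(k-2)(b_{D-2}-1)=\Bigl(\frac{3k}{2}-1\Bigr)\frac k2,
\]
that is, $b_{D-2}=3k/4$. But $b_{D-2}\leq b_2\leq k-c_2=k/2$. So this case does not arise.

\textbf{Case 2.} $D=3$.

We first show that $\Sigma$ is bipartite. We may assume that it is antipodal. Then distinct vertices of $\Sigma_3(z)$ are at distance $3$, so $b_2=1$ and $h\neq3$. Hence $\{j,h\}=\{1,2\}$, and Lemma \ref{half} (iii) gives $c_2>k/2$. From $k_2=k_2b_2=kk_3$ and $k_2c_2=k(k-1)$ we obtain $k-1=k_3c_2$. So $c_2=k-1$ and $a_2=0$. Together with $a_1=a_3=0$, this shows that $\Sigma$ is bipartite.

Thus $\Sigma$ is the incidence graph of a symmetric $2$-$(m,k,c_2)$ design with $m>k$. Regard $x$ as a point, fix $v_1,v_2$, and put $Y=\Sigma_1(v_1)\cup\Sigma_1(v_2)$. If $j=2$ for some choice of $u$, then $Y$ contains every point except possibly $z$. Otherwise, every choice of $u$ gives $j=1$, $h=2$ and $z=u$, so that $\Sigma_1(u)\subseteq Y$. Then $Y$ contains all blocks through $x$, and hence all points. In either case the number $\mu$ of points outside $Y$ satisfies
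\begin{equation}\tag{5.3}\label{mu}
\mu=m-2k+c_2\leq1.
\end{equation}

The complementary design has parameters $(m,m-k,\mu)$, so $(m-k)(m-k-1)=\mu(m-1)$. If $\mu=0$, then $m=k+1$ and $\Sigma$ is a crown graph.

Suppose $\mu=1$, and put $q=m-k-1$. Then $m=q^2+q+1$ and $k=q^2$, so $q\geq2$. The distance-three graph of $\Sigma$ is the incidence graph of a projective plane of order $q$. It is bipartite of diameter $3$ and valency $q+1\geq3$, and $G$ is distance-transitive on it. So \eqref{mu} holds for this graph as well. It reads $q^2-q\leq1$, a contradiction.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $G$ be a primitive compact group of degree $n\geq2$, and $k$ the minimum valency of a nontrivial orbital.

\textbf{Case 1.} $k\geq3$.

By primitivity, the graph in Proposition \ref{cliques} is connected, and hence complete. So $G$ is $2$-transitive, and its permutation character is the sum of the trivial character and an irreducible character. Therefore $\dim\cA(G)=1+(n-1)^2$, and $\cA(G)$ contains every permutation matrix. A permutation matrix is not a convex combination of other permutation matrices. So compactness forces $G$ to be the symmetric group.

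\textbf{Case 2.} $k\leq2$.

The argument here is classical. If $k=1$, then the fixed points of $G_x$ form a block with more than one point. So $G$ is regular, and by primitivity it is cyclic of prime degree.

If $k=2$, choose $y$ with $|G_xy|=2$. Then $G_x\neq G_y$, and $G=\langle G_x,G_y\rangle$ because $G_x$ is maximal. The subgroup $G_x\cap G_y$ has index $2$ in both stabilizers, so it is normal in $G$, and hence trivial. Thus $G$ is generated by two involutions and is dihedral of order $2n$. Primitivity forces $n$ to be an odd prime.

\medskip
Conversely, symmetric groups are compact by Birkhoff's theorem. Regular groups are compact because their permutation matrices have disjoint supports. The dihedral case is also known (see \cite{T86,BHNP}). Indeed, let $G$ be the group of maps $s\mapsto\pm s+a$ on $\mathbb{Z}_p$, where $p$ is an odd prime. A matrix in $\cA(G)$ has entries $\beta(t-s)+\gamma(t+s)$, where $\beta$ and $\gamma$ list the coefficients of the rotations and the reflections. The pair $(t-s,t+s)$ runs over $\mathbb{Z}_p^2$, so the matrix is nonnegative only if $\min\beta+\min\gamma\geq0$. Adding a suitable constant to $\beta$ and subtracting it from $\gamma$ makes all coefficients nonnegative.
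\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $\Sigma$ be a compact distance-regular graph that is neither complete nor a cycle. Then $k\geq3$ and $D\geq2$. The distance matrices span $\mathbb{R}[A]$, so the compact group $G=\Aut(\Sigma)$ is distance-transitive by Lemma \ref{godsil}. It is not $2$-transitive and has an orbital of valency $k\geq3$, so it is imprimitive by Theorem \ref{main1}. By Lemma \ref{drg} (iii), $\Sigma$ is bipartite or antipodal. If $D=2$, then $\Sigma$ is complete multipartite. If $D\geq3$, then $\Sigma$ is a crown graph by Proposition \ref{crown}.

Conversely, complete graphs, cycles and disjoint unions of complete graphs of equal order are compact \cite{T86,T91}. Complementation preserves compactness, since doubly stochastic matrices commute with $J$. This covers all the listed graphs except the crown graphs.

For a crown graph, $\mathbb{R}[A]$ contains $\left(\begin{smallmatrix}0&I\\I&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}J&0\\0&J\end{smallmatrix}\right)$. So a doubly stochastic matrix commuting with $A$ has the form $\left(\begin{smallmatrix}X_1&X_2\\X_2&X_1\end{smallmatrix}\right)$, where $X_1$ and $X_2$ have constant row and column sums. Birkhoff's theorem, applied to $X_1$ and $X_2$, writes it as a convex combination of automorphisms.
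\end{proof}

\begin{proof}[Proof of Corollary \ref{main3}]
Put $G=\Aut(\Sigma)$.

(i) The graph $\Sigma$ is connected. Suppose that it is compact. By Lemma \ref{godsil}, all orbitals of $G$ are symmetric, and their number is the number of distinct eigenvalues. By Theorem \ref{main1}, $G$ is dihedral of prime degree $p$, so this number is $(p+1)/2$.

The converse belongs to the prime-order case studied in \cite{ST88,G97}. A vertex-transitive graph of odd prime order $p$ is a circulant, so $G$ contains a dihedral group $H$ of order $2p$. The centralizer of $H$ has dimension $(p+1)/2$ and contains $\mathbb{R}[A]$. If $A$ has $(p+1)/2$ distinct eigenvalues, these two algebras coincide. By the double centralizer theorem, the matrices commuting with $A$ then form $\cA(H)$. Since $H$ is compact, so is $\Sigma$.

(ii) Passing to the complement if necessary, assume that $\Sigma$ is connected. Let $N$ be the vertex--block incidence matrix of a system of blocks of size $b$. Let $\bar G$ be the induced group, with permutation matrices $\bar P_g$, so that $P_gN=N\bar P_g$. The matrix $NN^{\top}$ commutes with $G$, and so lies in $\mathbb{R}[A]\subseteq\cA(G)$ by Lemma \ref{godsil}.

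Suppose that $\bar X=\sum_g\beta_g\bar P_g$ is doubly stochastic. Then
\[
X=b^{-1}N\bar XN^{\top}=b^{-1}\Bigl(\sum_g\beta_gP_g\Bigr)NN^{\top}
\]
is a doubly stochastic matrix in $\cA(G)$, and hence a convex combination of the $P_g$. So $\bar X=b^{-1}N^{\top}XN$ is the same convex combination of the $\bar P_g$. Thus $\bar G$ is compact. Its orbitals are symmetric because those of $G$ are, and the assertion follows from Theorem \ref{main1}.
\end{proof}

\end{document}
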